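\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\df}[1]{{\it #1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\Ex}{\mathbb{E}}

\title{Lazy Sorting of Posets in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study how fast an unknown poset with $n$ elements and width $w$ can be recovered by comparing pairs of its elements. Daskalakis, Karp, Mossel, Riesenfeld, and Verbin showed in 2009 that $\Theta(n(w+\log n))$ comparisons are necessary and sufficient. However, their optimal algorithm is not known to run in polynomial time, while their efficient one makes $O(wn\log(n/w))$ comparisons.

We close this gap by charging the cost of \emph{lazy} and \emph{most recently used} guesses to a chain partition that the algorithm cannot see. We obtain a deterministic polynomial-time algorithm that makes at most $\log_2 n!+20wn$ comparisons. We also give a Las Vegas algorithm whose entire expected running time is $O(n(w+\log n))$, which is optimal. Neither algorithm needs to know $w$.
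\end{abstract}

% ============================================================
\section{Introduction}
% ============================================================

To \df{sort} a poset is to determine an unknown partial order on a given set of $n$ elements by means of \df{comparisons}. A comparison of $x$ and $y$ reports that $x<y$, that $y<x$, or that the two are incomparable. The number of comparisons that an algorithm makes is its \df{query complexity}, and the number of all its operations is its \df{total complexity}.

For several generalizations of sorting, the right number of comparisons was known long before an efficient algorithm. A prominent example is sorting a linear order of which some relations are given in advance. Fredman~\cite{Fre76} matched the information-theoretic bound up to an additive $2n$ in 1976, and Kahn and Kim~\cite{KK95} matched it up to a constant factor in polynomial time almost two decades later. Much faster algorithms have been found since~\cite{CFJJM13,HHIRTT25}. Cardinal and Fiorini~\cite{CF13} survey problems of this kind.

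This paper concerns the case in which the hidden order is itself partial. Its natural parameter is the \df{width} $w$, the size of a largest antichain. Ordinary sorting is the case $w=1$, whereas an antichain can only be recognized by comparing all pairs; Section~\ref{sec:prelim} gives formal definitions.

Faigle and Tur\'an~\cite{FT88} introduced the problem in 1988 and solved it with $O(wn\log n)$ comparisons. Daskalakis, Karp, Mossel, Riesenfeld, and Verbin~\cite{DKMRV11} proved that the query complexity is $\Theta(n(w+\log n))$. Their algorithm \textsc{EntropySort} chooses comparisons by counting the posets of width at most $w$ that agree with the answers so far, and no efficient way of doing this is known. Their work thus leaves the following problem.

\begin{problem}[see~\cite{DKMRV11,CF13}]\label{prob}
Can posets of width $w$ be sorted in polynomial time with $O(n(w+\log n))$ comparisons?
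\end{problem}

Towards this goal, Daskalakis et al.\ gave a merge sort with query complexity $O(wn\log(n/w))$ and total complexity $O(w^2n\log(n/w))$. They also showed that a single linear extension can be found in expected time $O(n(w+\log n))$. Jiang, Wang, Zhang, and Zhang~\cite{JWZZ24}, working in a more general model, recover a poset from a linear extension with $O(wn\log n)$ further comparisons. Almost-linear algorithms for chain partitions~\cite{Cac23} can speed up the merge sort, but they do not save comparisons. To our knowledge, every previous polynomial-time bound involves the product of $w$ and a logarithm in place of their sum.

\medskip\noindent\textbf{Our Contribution.}
We answer Problem~\ref{prob} in the affirmative and determine the randomized total complexity of sorting posets.

Our approach loosely resembles the work of Alam, Bekos, Gronemann, Kaufmann, and Pupyrev~\cite{Alam20} on queue layouts. They fix a partition into $w$ chains and build a linear extension that stays on the current chain while it can (the \df{lazy} rule) and otherwise prefers the \df{most recently used} chain (the \df{MRU} rule). Transitivity along the chains then limits what the forced changes can cost. In sorting, the chain partition of the input is unknown. We borrow the two names, and the preference for what is recent, for our ways of guessing which element a new element continues, and use the true partition only to bound the cost of the guesses.

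\medskip\noindent$(i)$~\df{Lazy insertion} assumes that a new element has nearly the same relations as some old one, and pays only for the deviations. It sorts deterministically, in polynomial time, with at most $\log_2 n!+20wn$ comparisons (Theorem~\ref{thm:lazy} in Section~\ref{sec:lazy}). This settles Problem~\ref{prob}.

\medskip\noindent$(ii)$~An \df{MRU scan} looks for such an old element along a linear extension, most recent elements first. Combined with random sampling, it gives an algorithm that never errs and has expected \emph{total} complexity $O(n(w+\log n))$ (Theorem~\ref{thm:mru} in Section~\ref{sec:mru}). The output is a digraph with at most $2wn$ edges that generates the order, and an index that answers any comparison in $O(\log n)$ time.

\medskip\noindent$(iii)$~By the known lower bounds, which we recall in Section~\ref{sec:lower}, the number of comparisons in $(i)$ and the running time in $(ii)$ are optimal up to a constant factor for all $n$ and $w$. For $w=o(\log n)$, the bound in $(i)$ is optimal up to a factor of $1+o(1)$.

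% ============================================================
\section{Preliminaries}\label{sec:prelim}
% ============================================================

Throughout, $\langle P,<\rangle$ is the unknown poset, $n=|P|\ge 2$, and $w$ is its width. Logarithms are binary unless a base is shown. The elements of a \df{chain} are pairwise comparable, and those of an \df{antichain} are pairwise incomparable. A pair $z<x$ is a \df{cover} if no element lies strictly between $z$ and $x$. A \df{linear extension} lists $P$ so that $z$ comes before $x$ whenever $z<x$.

By Dilworth's theorem~\cite{Di50}, every subset of $P$ can be partitioned into at most $w$ chains. We call a partition with the fewest chains a \df{Dilworth partition}. If the order on the subset is known, such a partition can be computed in polynomial time by bipartite matching~\cite{Ful56}.

An algorithm \df{sorts} $P$ if it outputs a digraph on $P$ whose transitive closure is~$<$. It is given the set $P$, but not $w$. We work on a RAM with words of $O(\log n)$ bits, on which a comparison takes constant time, and so does drawing a random integer from a given range.

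For $x\in P$, let $D(x)=\{z\in P: z<x\}$ and $U(x)=\{z\in P: z>x\}$. Transitivity gives the following fact, on which all our estimates rest.

\begin{proposition}\label{prp:mono}
If $x<y$, then $D(x)\subseteq D(y)$ and $U(y)\subseteq U(x)$. For every $x\in P$ and every chain $C$, the set $D(x)\cap C$ is an initial segment of $C$, and $U(x)\cap C$ is a final segment of $C$.
\end{proposition}

In particular, as $x$ moves up a chain, each element of $P$ enters $D(x)$ at most once and leaves $U(x)$ at most once.

% ============================================================
\section{Lazy Insertion}\label{sec:lazy}
% ============================================================

We begin with the weighted binary search of Gilbert and Moore~\cite{GM59}.

\begin{proposition}\label{prp:search}
Let $t^*\in\{0,\dots,m\}$ be unknown, and let $\omega(0),\dots,\omega(m)$ be positive rationals with sum $\Omega$. Then $t^*$ can be found in polynomial time with at most $\log(\Omega/\omega(t^*))+2$ questions of the form ``is $t^*\ge t$?'', where $1\le t\le m$.
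\end{proposition}

\begin{proof}
Put $\mu(t)=\omega(0)+\dots+\omega(t-1)+\omega(t)/2$, and locate $\mu(t^*)$ by bisecting $[0,\Omega)$. Since $\mu$ is increasing, each halving needs at most one question. All other points $\mu(t)$ are farther than $\omega(t^*)/2$ from $\mu(t^*)$. Hence only one point remains after $\lceil\log(\Omega/\omega(t^*))\rceil+1$ halvings.
\qed\end{proof}

Like the algorithms in~\cite{FT88,DKMRV11}, ours inserts the elements one at a time and locates each of them in every chain of the part already sorted. The use of weighted searches for this follows~\cite{Fre76,DKMRV11}. What changes is the choice of weights. Each old element $s$ stands for the guess that the new element continues the chain of $s$, and so has almost the relations of $s$. We mix all these guesses, and lower the weight of a guess when it turns out to be inaccurate.

Formally, let $Q\subset P$ be a nonempty set whose order is known, and let $x\in P\setminus Q$. Compute a Dilworth partition $C_1,\dots,C_u$ of $Q$, so that $u\le w$. The \df{profile} $f(y)\in\mathbb Z^{2u}$ of an element $y$ is given by
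\[
f_{2j-1}(y)=|D(y)\cap C_j|,\qquad f_{2j}(y)=|U(y)\cap C_j|\qquad(1\le j\le u).
\]
The profiles of the elements of $Q$ are known. By Proposition~\ref{prp:mono}, $f(x)$ determines all relations between $x$ and $Q$. Moreover, a question ``is $f_i(x)\ge t$?'' is answered by comparing $x$ with the $t$-th smallest or the $t$-th largest element of the chain in question. Let
\[
\gamma(t)=\frac{1}{3(1+|t|)^2},\qquad\text{so that}\qquad
\sum_{t\in\mathbb Z}\gamma(t)=\frac{\pi^2/3-1}{3}<1 .
\]

\df{Lazy insertion} starts with $\lambda_0(s)=1$ for all $s\in Q$. For $i=1,\dots,2u$, it finds $f_i(x)$ by Proposition~\ref{prp:search}, using the weights
\[
\omega_i(t)=\sum_{s\in Q}\lambda_{i-1}(s)\,\gamma\bigl(t-f_i(s)\bigr)\qquad(0\le t\le |C_{\lceil i/2\rceil}|),
\]
and then sets $\lambda_i(s)=\lambda_{i-1}(s)\,\gamma(f_i(x)-f_i(s))$ for all $s\in Q$. We measure its cost by the distance
\[
\dist(x,y)=|D(x)\mathbin{\triangle} D(y)|+|U(x)\mathbin{\triangle} U(y)| ,
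\]
which refers to the whole poset and is not known to the algorithm.

\begin{lemma}\label{lem:insert}
Let $r=\min_{s\in Q}\dist(x,s)$. Lazy insertion of $x$ into $Q$ takes time polynomial in $n$, and the number of its comparisons is at most
\[
\log|Q|+7.2\,w+4w\log\Bigl(1+\frac{r}{2w}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\Lambda_i=\sum_{s\in Q}\lambda_i(s)$. Then $\sum_t\omega_i(t)\le\Lambda_{i-1}$ and $\omega_i(f_i(x))=\Lambda_i$. Hence the $i$-th search makes at most $\log(\Lambda_{i-1}/\Lambda_i)+2$ comparisons. These bounds add up to
\[
\log|Q|-\log\Lambda_{2u}+4u .
\]

Choose $s\in Q$ with $\dist(x,s)=r$. Put $e_i=|f_i(x)-f_i(s)|$ for $i\le 2u$, and $e_i=0$ for $2u<i\le 2w$. Two initial segments of a chain are nested, and so are two final segments. Thus the sizes of two such segments differ by the size of their symmetric difference, and $\sum_i e_i\le r$. By the concavity of the logarithm,
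\begin{align*}
-\log\Lambda_{2u}\le-\log\lambda_{2u}(s)
&=2u\log 3+2\sum_{i=1}^{2w}\log(1+e_i)\\
&\le 2w\log3+4w\log\Bigl(1+\frac r{2w}\Bigr).
\end{align*}
The bound follows from $4+2\log 3<7.2$.

Each $\lambda_i(s)$ is the reciprocal of an integer with $O(w\log n)$ bits, and $w\le n$. So all weights are rationals of polynomial length, and they are computed exactly in polynomial time.
\qed\end{proof}

A single insertion can be expensive, but few elements can be far from all earlier ones. The next proof applies, chain by chain, the packing argument known from greedy Steiner trees~\cite{IW91}.

\begin{lemma}\label{lem:packing}
Let $v_1,\dots,v_n$ be any ordering of $P$, and let $r_k=\min_{j<k}\dist(v_k,v_j)$ for $2\le k\le n$. Then
\[
\sum_{k=2}^n\log\Bigl(1+\frac{r_k}{2w}\Bigr)\le n\log(3e).
\]
\end{lemma}

\begin{proof}
Let $g(x)=|D(x)|-|U(x)|$, so that $-n<g(x)<n$. By Proposition~\ref{prp:mono}, $\dist(x,y)=g(y)-g(x)$ whenever $x<y$. All distances are at most $2n$.

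Fix $t$ with $0<t\le 2n$. The elements $v_k$ with $r_k\ge t$ have pairwise distances at least $t$. A chain therefore contains at most $1+2n/t\le 4n/t$ of them. Summing over a Dilworth partition of $P$ shows that there are at most $4wn/t$ such elements. Consequently, the $j$-th largest of the numbers $r_k$ is at most $4wn/j$. Using $n!\ge(n/e)^n$, we bound the sum in the statement by
\[
\sum_{j=1}^n\log\Bigl(1+\frac{2n}{j}\Bigr)\le\sum_{j=1}^n\log\frac{3n}{j}=\log\frac{(3n)^n}{n!}\le n\log(3e).
\]
\qed\end{proof}

\begin{theorem}\label{thm:lazy}
A deterministic algorithm sorts every poset with $n$ elements and width $w$ with at most $\log n!+20wn$ comparisons, in time polynomial in $n$. The polynomial does not depend on $w$.
\end{theorem}

\begin{proof}
Order $P$ arbitrarily as $v_1,\dots,v_n$. For $k=2,\dots,n$, insert $v_k$ lazily into $\{v_1,\dots,v_{k-1}\}$. By Lemmas~\ref{lem:insert} and~\ref{lem:packing}, the number of comparisons is at most $\log n!+7.2\,wn+4wn\log(3e)$, and $7.2+4\log(3e)<20$.
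\qed\end{proof}

% ============================================================
\section{MRU Scans}\label{sec:mru}
% ============================================================

Lazy insertion weighs every old element and recomputes a chain partition in every round. To reach the optimal running time we must avoid both. A linear extension will tell us where to look for a good guess, and the chains will appear only in the analysis. The first lemma is due to Daskalakis et al.~\cite{DKMRV11}; we include its short proof.

\begin{lemma}\label{lem:linext}
A linear extension of $P$ can be found in expected time $O(n(w+\log n))$.
\end{lemma}

\begin{proof}
Given a nonempty set $X\subseteq P$, pick a uniformly random pivot $p\in X$ and compare it with the rest of $X$. This yields the sets $X_<$, $X_\parallel$, and $X_>$ of elements below, incomparable with, and above $p$. Order these sets recursively, and output $X_<$, $p$, $X_\parallel$, $X_>$ in this order. By transitivity, the result is a linear extension of $X$.

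Call $p$ \df{good} if $|X_<|,|X_>|\le\frac34|X|$. In any fixed linear extension of $X$, the elements in positions from $\frac14|X|$ to $\frac34|X|+1$ are good, so $p$ is good with probability at least $\frac12$. The width of $X_\parallel$ is always smaller than that of $X$.

Now follow one element through the recursion, and consider the quantity $\operatorname{width}(X)+\log_{4/3}|X|$ for the set $X$ containing it. This quantity is at least $1$ and never increases. With a good pivot, it drops by at least $1$ unless the element is the pivot. Hence the element takes part in at most $2(w+\log_{4/3}n)$ calls in expectation. A call takes $O(|X|)$ time apart from its recursive calls.
\qed\end{proof}

Fix this linear extension $L$. The subsets of $P$ that we handle are kept as sublists of $L$.

Let $X,Z\subseteq P$. A \df{down-table} for $(X,Z)$ arranges $Z$ in an array, in an order that need not agree with $L$. For each $x\in X$, it stores the \df{row} $F(x)=D(x)\cap Z$ and its cardinality $h(x)$. A row is stored as the sorted list of its \df{runs}, that is, its maximal sets of consecutive array entries, each given by its two end positions. We write $\rho(x)$ for the number of runs of $F(x)$, and call $\sum_{x\in X}\rho(x)$ the \df{size} of the table. Two artificial elements $\bot$ and $\top$ lie below and above all of $P$; their rows are $F(\bot)=\emptyset$ and $F(\top)=Z$.

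An \df{up-table} is defined in the same way with $U(x)$ in place of $D(x)$. It is a down-table of the dual poset, for which the reverse of $L$ is a linear extension. So the lemmas below also hold with ``up'' and ``down'' exchanged.

\begin{proposition}\label{prp:runs}
Let $A\subseteq B\subseteq Z$, let $A$ have $k$ runs, and let $d=|B\setminus A|$. Then the number of runs of $B$ differs from $k$ by at most $d$. Given the runs of $A$ and $B$, one can list $B\setminus A$ in array order in time $O(1+k+d)$. Within the same time, one can compute the runs of the union of $A$ with any marked part of this list.
\end{proposition}

\begin{proof}
Adding one element changes the number of runs by at most one. The two computations are merges of sorted lists.
\qed\end{proof}

The algorithm alternates between two operations on tables. The first one transposes a table and makes it small, however large it was. Three familiar devices enter here: storing rows by their differences along a tree~\cite{BL01}, describing reachability by intervals of a depth-first order~\cite{ABJ89}, and ordering a ground set so that given sets have few runs~\cite{Wel88}. The MRU scan finds a suitable tree quickly.

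\begin{lemma}\label{lem:transpose}
Let $X,Z\subseteq P$ have at most $m$ elements each. From a down-table for $(X,Z)$ of size $\sigma$, one can compute an up-table for $(Z,X)$ of size at most $2wm$ in time $O(\sigma+wm)$. If $X=Z=P$, one also obtains a set of at most $2wm$ comparable pairs that contains all covers.
\end{lemma}

\begin{proof}
Let $\pos(x)$ be the position of $x$ within $X$ in the order $L$, and put $\pos(\bot)=0$. For each $x\in X$, we choose a parent $t$ by the following \df{MRU scan}. Start with $t=\bot$. In step $j=1,2,\dots$, compare $x$ with the element $y\in X$ in position $\pos(x)-j$, if there is one. If $y<x$ and $h(y)>h(t)$, set $t=y$. Stop as soon as the number of steps made, possibly zero, is at least $h(x)-h(t)$.

Denote the number of steps by $c(x)$ and the final parent by $t(x)$. Then $F(t(x))\subseteq F(x)$, and the set $\Delta(x)=F(x)\setminus F(t(x))$ has at most $c(x)$ elements.

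To bound $c(x)$, fix a Dilworth partition of $X$. Let $x'$ be the predecessor of $x$ on its chain, or $\bot$ if there is none. If the scan makes $\pos(x)-\pos(x')$ steps, then $h(t)\ge h(x')$ holds from then on. Therefore
\[
c(x)\le\bigl(\pos(x)-\pos(x')\bigr)+\bigl(h(x)-h(x')\bigr).
\]
Along one chain, the right-hand sides telescope to at most $2m$. Hence
\begin{equation}\label{eq:delta}
\sum_{x\in X}|\Delta(x)|\le\sum_{x\in X}c(x)\le 2wm .
\end{equation}
By Proposition~\ref{prp:runs}, $\rho(t(x))\le\rho(x)+c(x)$, and $\Delta(x)$ can be listed in time $O(1+\rho(x)+c(x))$.

The parents define a tree with root $\bot$. Arrange $X$ in depth-first preorder of this tree, so that every subtree occupies consecutive entries. The row $F(x)$ is the disjoint union of the sets $\Delta(y)$ over the vertices $y\ne\bot$ on the path from the root to $x$. Thus, for $z\in Z$, the set
\[
U(z)\cap X=\{x\in X: z\in F(x)\}
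\]
is the disjoint union of the subtrees rooted at those $y$ for which $z\in\Delta(y)$.

Visit the vertices $y\in X$ in preorder, and append the range of the subtree of $y$ to the list of every $z\in\Delta(y)$, joining ranges that touch. This produces the sorted runs of all sets $U(z)\cap X$, and from them the cardinalities. By~\eqref{eq:delta}, the size and the time are as claimed.

Finally, let $X=Z=P$, and let $z<x$ be a cover. Then $z\notin F(t(x))$, since otherwise $z<t(x)<x$. So the pairs $(z,x)$ with $z\in\Delta(x)$ include all covers.
\qed\end{proof}

The second operation extends a table from a random half of the rows to all rows. In our application the array is built from that same random half, so the lemma must allow for this dependence.

\begin{lemma}\label{lem:extend}
Let $Y\subseteq P$ be a fixed set of $m\ge1$ elements, and let $S$ contain each element of $Y$ independently with probability $\frac12$. Suppose that we are given a set $Z\subseteq Y$ and a down-table for $(S,Z)$ of size at most $2wm$. The set $Z$ and its arrangement may depend arbitrarily on $S$ and on further random choices. Then a down-table for $(Y,Z)$ can be computed in expected time $O(wm)$, and its expected size is $O(wm)$.
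\end{lemma}

\begin{proof}
We keep the arrangement of $Z$. Let $\pos$ denote positions within $Y$ in the order $L$, with $\pos(\bot)=0$ and $\pos(\top)=m+1$.

For each $y\in Y\setminus S$, we run an MRU scan in both directions, starting with $a=\bot$ and $b=\top$. Step $j$ examines the elements in positions $\pos(y)-j$ and $\pos(y)+j$, ignoring any that does not exist or is not in $S$. The first replaces $a$ if it is below $y$ and has a larger value of $h$ than $a$. The second replaces $b$ if it is above $y$ and has a smaller value of $h$ than $b$. The scan stops as soon as the number of steps made is at least $h(b)-h(a)$. Let $c(y)$ be this number of steps. At the end,
\[
F(a)\subseteq F(y)\subseteq F(b)\qquad\text{and}\qquad|F(b)\setminus F(a)|\le c(y).
\]
We list $F(b)\setminus F(a)$, compare its elements other than $y$ with $y$, and add those below $y$ to $F(a)$. This gives $F(y)$. By Proposition~\ref{prp:runs}, $\rho(a)\le\rho(y)+c(y)$, and the time spent on $y$ is $O(1+\rho(y)+c(y))$. It remains to show that $\sum_{y\in Y\setminus S}c(y)$ and $\sum_{y\in Y}\rho(y)$ both have expectation $O(wm)$.

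Fix a Dilworth partition of $Y$, independently of $S$. Let $y_1<\dots<y_r$ be one of its chains, and put $y_0=\bot$ and $y_{r+1}=\top$. Define
\[
\varphi(y)=\pos(y)+|D(y)\cap Y|\quad(y\in Y),\qquad\varphi(\bot)=0,\qquad\varphi(\top)=2m+1,
\]
and let $\delta_k=\varphi(y_{k+1})-\varphi(y_k)$ for $0\le k\le r$. These numbers do not depend on $S$, and their sum is $2m+1$. Since $Z\subseteq Y$, Proposition~\ref{prp:mono} gives
\begin{equation}\label{eq:step}
\bigl(\pos(y_{k+1})-\pos(y_k)\bigr)+|F(y_{k+1})\setminus F(y_k)|\le\delta_k .
\end{equation}

\smallskip\noindent\emph{The scans.}
Let $y_i\notin S$, where $1\le i\le r$. Let $p<i<q$ be the indices nearest to $i$ with $y_p,y_q\in S\cup\{\bot,\top\}$. If the scan for $y_i$ makes $\pos(y_q)-\pos(y_p)$ steps, then $h(a)\ge h(y_p)$ and $h(b)\le h(y_q)$ hold from then on. By~\eqref{eq:step},
\[
c(y_i)\le\delta_p+\dots+\delta_{q-1}.
\]
Fix $k$. For $i\le k$, the term $\delta_k$ occurs in this bound only if none of $y_i,\dots,y_k$ is in $S$. For $i>k$, it occurs only if none of $y_{k+1},\dots,y_i$ is in $S$. The expected number of occurrences of $\delta_k$ is therefore at most $2\sum_{j\ge1}2^{-j}=2$. So the scans of this chain make at most $2(2m+1)$ steps in expectation.

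\smallskip\noindent\emph{The runs.}
Write $\rho_i=\rho(y_i)$. By Proposition~\ref{prp:runs} and~\eqref{eq:step}, we have $|\rho_{i+1}-\rho_i|\le\delta_i$ for $1\le i<r$; also $\rho_r\le m$. Let $\xi_i=1$ if $y_i\in S$, and $\xi_i=0$ otherwise. We let every sampled row pay for up to four rows, and record the backlog by Lindley's recursion~\cite{Lin52}:
\[
W_0=0,\qquad W_i=\max\{0,\;W_{i-1}+1-4\xi_i\}.
\]
Then $1-4\xi_i\le W_i-W_{i-1}$. Since $\rho_i\ge0$, summation by parts gives
\begin{align}
\sum_{i=1}^r\rho_i-4\sum_{i=1}^r\xi_i\rho_i
&\le\sum_{i=1}^r\rho_i(W_i-W_{i-1})
=W_r\rho_r+\sum_{i=1}^{r-1}W_i(\rho_i-\rho_{i+1})\notag\\
&\le W_r\,m+\sum_{i=1}^{r-1}W_i\,\delta_i .\label{eq:backlog}
\end{align}
This holds for every outcome, and the last expression involves neither $Z$ nor its arrangement.

The variable $\xi_i$ is independent of $W_{i-1}$, and $\frac12\bigl(\frac32+(\frac23)^3\bigr)<\frac9{10}$. Hence
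\[
\Ex\bigl[(3/2)^{W_i}\bigr]\le1+\tfrac9{10}\,\Ex\bigl[(3/2)^{W_{i-1}}\bigr],
\]
and by induction $\Ex[(3/2)^{W_i}]\le10$. As $k\le(3/2)^k$ for all integers $k\ge0$, we get $\Ex[W_i]\le10$. So the last expression in~\eqref{eq:backlog} has expectation at most $10(3m+1)$. We sum over the at most $w$ chains and use $\sum_{s\in S}\rho(s)\le2wm$ to obtain
\[
\Ex\Bigl[\sum_{y\in Y}\rho(y)\Bigr]\le 8wm+10w(3m+1)=O(wm).
\]
\qed\end{proof}

We can now assemble the algorithm, using repeated random halving as in skip lists~\cite{Pug90}.

\begin{theorem}\label{thm:mru}
A randomized algorithm that never errs sorts every poset with $n$ elements and width $w$ in expected time $O(n(w+\log n))$. If a linear extension is supplied, the expected time is $O(wn)$. The output consists of a digraph with at most $2wn$ edges whose transitive closure is the order, and an index of $O(wn)$ words that answers any comparison in $O(\log n)$ time.
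\end{theorem}

\begin{proof}
Unless $L$ is supplied, compute it by Lemma~\ref{lem:linext}. Let $Y_0=P$, and obtain $Y_{j+1}$ by keeping each element of $Y_j$ independently with probability $\frac12$. Let $Y_\ell$ be the first empty set. For $j=\ell,\ell-1,\dots,0$, we compute a down-table for $(Y_j,Y_j)$ of size at most $2w|Y_j|$. For $j=\ell$, the table is empty. For $j<\ell$, write $Y=Y_j$, $S=Y_{j+1}$, and $m=|Y|$, and proceed as follows.
\begin{enumerate}
\item Extend the down-table for $(S,S)$ to a down-table for $(Y,S)$ by Lemma~\ref{lem:extend}.
\item Transpose it to an up-table for $(S,Y)$ by Lemma~\ref{lem:transpose}.
\item Extend the result to an up-table for $(Y,Y)$ by the dual of Lemma~\ref{lem:extend}.
\item Transpose it to a down-table for $(Y,Y)$ by the dual of Lemma~\ref{lem:transpose}.
\end{enumerate}
Every table is correct for every outcome of the random choices, and no step uses the value of $w$. The tables produced in steps 2 and 4 always have size at most $2wm$. Hence the inputs of steps 1 and 3 meet the size condition of Lemma~\ref{lem:extend}.

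Condition on $L$ and $Y_j$. Then $S$ is a random half of $Y$. The inputs of steps 1 and 3 depend on $S$ and on the later samples, which Lemma~\ref{lem:extend} permits. So these two steps take expected time $O(wm)$ and produce tables of expected size $O(wm)$. By Lemma~\ref{lem:transpose}, steps 2 and 4 then take expected time $O(wm)$ as well. Since $\sum_{j\ge0}\Ex|Y_j|=2n$, all levels together take expected time $O(wn)$.

The last transposition yields at most $2wn$ comparable pairs that include all covers. Directed from the smaller to the larger element, they form the required digraph. The final table is the index: $z<x$ holds if and only if the array position of $z$ lies in a run of $F(x)$, which a binary search decides.
\qed\end{proof}

Unlike the merge sort of~\cite{DKMRV11}, this algorithm does not return a Dilworth partition. C\'aceres~\cite{Cac23} computes one for an acyclic digraph with $M$ edges in time $M^{1+o(1)}$ with high probability. Applied to our output, this takes $(wn)^{1+o(1)}$ further time and no further comparisons.

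% ============================================================
\section{Matching Lower Bounds}\label{sec:lower}
% ============================================================

The lower bound $\Omega(n(w+\log n))$ is known: Daskalakis et al.~\cite{DKMRV11} derive it from the enumeration of posets of fixed width by Brightwell and Goodall~\cite{BG96}. For completeness, we give a direct argument that covers randomized algorithms and the whole range of $w$.

\begin{theorem}\label{thm:lower}
Let $1\le w\le n$. Every algorithm, randomized or not, that sorts all $n$-element posets of width at most $w$ without error makes at least $\log n!$ comparisons in expectation on some input. If $w\ge2$, it also makes at least $wn/16$ comparisons in expectation on some input.
\end{theorem}

\begin{proof}
A decision tree with $N$ leaves and at most $d$ children per node has average leaf depth at least $\log_d N$. We apply this for each fixed outcome of the random choices, and then average over the outcomes.

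On the $n!$ linear orders, every comparison has two possible answers. This gives the first bound.

For the second, form $\lfloor n/w\rfloor$ blocks of $w$ elements and make each remaining element a block of its own. Order the blocks linearly. Split each block of $w$ elements into two antichains of sizes $\lfloor w/2\rfloor$ and $\lceil w/2\rceil$, and choose freely which elements of the first lie below which elements of the second. Every choice gives a poset of width at most $w$. There are $\lfloor w^2/4\rfloor\lfloor n/w\rfloor\ge wn/10$ independent binary choices. A comparison has three possible answers, and $10\log3<16$.
\qed\end{proof}

% ============================================================
\section{Conclusions}
% ============================================================

We have shown that the optimal number of comparisons for sorting a poset can be attained deterministically in polynomial time, which resolves Problem~\ref{prob}. With randomization, the total complexity is $\Theta(n(w+\log n))$ as well. The main question that we leave open is whether a deterministic algorithm can match this running time; both the linear extension and the sample in Section~\ref{sec:mru} rely on random choices. It would also be interesting to reduce the constant $20$ in Theorem~\ref{thm:lazy}, and to build an index with constant lookup time within the optimal time bound.

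A related question is which other descriptions of a poset can be produced in optimal time. Two natural ones would require progress elsewhere. For posets with two layers, a Dilworth partition gives a maximum bipartite matching. For posets with three layers, in which the whole bottom layer lies below the whole top layer, the set of covers gives a Boolean matrix product. We know of no such obstacle to finding a partition into $O(w)$ chains in time $O(n(w+\log n))$.

\end{document}
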